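\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{ques*}{Question}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\newcommand{\fq}{\mathfrak q}
\newcommand{\qq}{\mathbb Q}
\newcommand{\zz}{\mathbb Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}

\title[Integral Springer's Theorem and its failures]{Short proofs on integral Springer's Theorem\\ and its failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

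\begin{abstract}
Daans, Kala, Kr\'asensk\'y and Yatsyna proved that a positive definite quadratic form of rank at least $5$ gains only finitely many integral values, up to squares of units, in extensions of odd degree, and that it gains them in only finitely many minimal totally real extensions of each odd degree. We give a simpler proof, in which the representation theory of lattices over local fields is replaced by a short induction using only Hensel's Lemma. We also derive their infinite family of examples from classical results.
\end{abstract}

\maketitle

\section{Introduction}

By Springer's Theorem \cite{Spr}, a quadratic form over a field $K$ represents no new elements of $K$ after a field extension $L/K$ of odd degree. For number fields one may ask for the same conclusion over the rings of integers. Write $Q(R)$ for the set of values of a form $Q$ over a ring $R$. As in \cite{DKKY}, the \emph{Integral Springer's Theorem for representations} (ISTR) is the assertion that
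\[
Q(\OO_L)\cap\OO_K=Q(\OO_K)\qquad\text{when $[L:K]$ is odd.}
\]
It is true over $p$-adic fields, and for indefinite forms of rank at least $3$ over number fields, by the work of Xu \cite{Xu} and He \cite{He}. Daans, Kala, Kr\'asensk\'y and Yatsyna \cite{DKKY} showed that it can fail for positive definite forms, and they bounded the extent of the failure. The purpose of this note is to simplify the proofs of the two theorems announced in their introduction.

Call $L/K$ \emph{minimal for $a\in\OO_K$} if $a\in Q(\OO_L)$, while $a\notin Q(\OO_{L'})$ for all fields $K\subseteq L'\subsetneq L$. Their finiteness theorem is the following.

\begin{thm*}[{\cite{DKKY}}; see Theorem \ref{T:finite}]
Let $Q$ be a positive definite quadratic form of rank at least $5$ over the ring of integers of a totally real number field $K$. Up to squares of units, only finitely many $a\in\OO_K\setminus Q(\OO_K)$ lie in $Q(\OO_L)$ for some $L/K$ of odd degree. In each odd degree, only finitely many totally real extensions $L/K$ are minimal for such an $a$.
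\end{thm*}

The proof in \cite{DKKY} uses the oddness of the degree through the local ISTR, quoted from \cite{Xu,He}. Those papers treat the more general problem of representing lattices by lattices. They rely on the local representation theory of O'Meara and Riehm and, at ramified dyadic primes, on Beli's theory of bases of norm generators \cite{Bel}. Hu, Liu and Xu \cite{HLX} give a short deduction from O'Meara's criterion, but only when $2$ is invertible. Our main point is that none of this theory is needed for representations of elements. In Section \ref{S:background} we prove the following in three paragraphs.

\begin{thm*}[see Theorem \ref{T:local}]
Let $R$ be a complete discrete valuation ring and let $f\in R[T]$ be monic of odd degree. If a polynomial over $R$ of total degree at most $2$ has a zero over $R[T]/(f)$, then it has a zero over $R$.
\end{thm*}

The proof needs no Jordan splittings, and it treats dyadic and nondyadic primes, ramified or not, in the same way. It adapts Springer's original induction on the degree. That induction has been carried over to \emph{nonsingular} forms over semilocal rings, see \cite{GN} and the references there. Here the reduction of the form may be arbitrarily singular, and we are not aware of an earlier use of the argument in this situation.

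In Section \ref{S:finite} we deduce the finiteness theorem. The other substantial result quoted for this in \cite{DKKY} is the asymptotic local-global principle of Hsia, Kitaoka and Kneser \cite{HKK}. We prove the case that we need, so that the whole argument rests on textbook results. This part is a condensed form of their method, and we claim no new idea in it; see \cite{HI,KMVY} for effective versions.

Section \ref{S:failures} concerns the second theorem.

\begin{thm*}[{\cite{DKKY}}; see Theorem \ref{T:family}]
Let $\omega$ be a root of $T^3+T^2-2T-1$ and let $k\geq4$ be an integer. Then $X_1^2+X_2^2+X_3^2+(8k+5)X_4^2$ represents $32k-4$ over $\zz[\omega]$, but not over $\zz$.
\end{thm*}

We keep the construction from \cite{DKKY}, with an explicit choice of the represented integer. The appeal to Kr\'asensk\'y's description of sums of three squares in $\zz[\omega]$ \cite{Kra} is replaced by a trace argument, and the $2$-adic case check by a single congruence. If one only wants infinitely many failures of ISTR, then a few elementary lines suffice, already in rank $3$; see Example \ref{E:ternary}.

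\section{Background}\label{S:background}

For a totally real number field $K$, let $\OO_K^+$ be the set of totally positive integers, and write $a\succ b$ if $a-b$ is totally positive. The completions at a discrete prime $\pp$ are denoted by $K_\pp$ and $\OO_\pp$.

A \emph{lattice} $(\Lambda,Q)$ over $\OO_K$ or $\OO_\pp$ is a finitely generated submodule of a quadratic space on which $Q$ takes integral values. It need not be free. We write $Q(\Lambda)$ for its set of values, $Q(R)$ for the set of values on $\Lambda\otimes R$, and $\Lambda_\pp=\Lambda\otimes\OO_\pp$. A lattice is \emph{unimodular} if it equals its dual for the bilinear form $B$ with $B(x,x)=Q(x)$. An element is \emph{locally represented} if it lies in $Q(\Lambda_\pp)$ for all discrete $\pp$ and is represented over all archimedean completions. The diagonal form with coefficients $a_i$ is $\langle a_1,\dots,a_n\rangle$.

We shall use the following classical facts, in which all spaces are nondegenerate. The numbers refer to O'Meara's book \cite{OM}.

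\begin{enumerate}[(F1)]
\item The group $K_\pp^\times/K_\pp^{\times2}$ is finite, and $1+4\pp\OO_\pp$ consists of squares (63:9, 63:1). A space of dimension at least $4$ over $K_\pp$ represents all of $K_\pp$ (63:18). If $\pp\nmid2$, a unimodular $\OO_\pp$-lattice of rank at least $3$ is isotropic and represents all of $\OO_\pp$ (\S92).
\item In a space over $K_\pp$, every lattice is contained in a maximal one, and all maximal lattices are isometric (82:18, 91:2).
\item A genus of $\OO_K$-lattices contains finitely many isometry classes (103:4). An element locally represented by $\Lambda$ is represented by some lattice in the genus of $\Lambda$ (66:3, 102:5).
\item (Strong approximation.) Let $M$ be a lattice of rank at least $4$ over the integers of any number field $K$, and let $\fq$ be a prime, discrete or archimedean, at which $KM$ is isotropic. If $b\neq0$ is locally represented by $M$, then $b=Q(x)$ for some $x\in KM$ which lies in $M_\pp$ for all discrete $\pp\neq\fq$ (66:3, 104:3).
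\item A positive definite unimodular $\zz$-lattice of rank at most $9$ is isometric to $\langle1,\dots,1\rangle$, $E_8$ or $E_8\perp\langle1\rangle$ (\S106; see also \cite{Kne}).
\end{enumerate}

Over a complete discrete valuation ring $R$, a bar denotes reduction modulo the maximal ideal. We use Hensel's Lemma in the following form \cite[II.4.6]{Neu}: if $g\in R[T]$ and $\bar g\neq0$ is the product of two coprime polynomials, the first of which is monic, then the first lifts to a monic factor of $g$. In particular, simple roots of $\bar g$ lift to roots of $g$, and $g$ has a monic factor of degree $\deg\bar g$.

\begin{thm}\label{T:local}
Let $R$ be a complete discrete valuation ring, $f\in R[T]$ a monic polynomial of odd degree $d$, and $F\in R[X_1,\dots,X_n]$ a polynomial of total degree at most $2$. If $F$ has a zero in $(R[T]/(f))^n$, then it has a zero in $R^n$.
\end{thm}

\begin{proof}
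We use induction on $d$. By assumption, $f$ divides $F(x(T))$ for some $x(T)=x_0+x_1T+\dots+x_{d-1}T^{d-1}$ with $x_i\in R^n$. We are done if $F(x_0)=0$, which is automatic for $d=1$. Otherwise, with $\pi$ a uniformizer, write
\[
F(x_0+Y_1x_1+\dots+Y_{d-1}x_{d-1})=\pi^e\,G(Y_1,\dots,Y_{d-1}),
\]
where $G$ has coefficients in $R$ and $\bar G\neq0$. As $f$ is monic, we have $G(T,T^2,\dots,T^{d-1})=f(T)g(T)$ with $g\in R[T]$.

Suppose that $\bar G$ has degree exactly $1$ in some variable $Y_j$. The coefficient of $Y_j$ in $\bar G$ is a nonzero polynomial of degree at most $1$ in the other variables, so it takes a nonzero value over the residue field. We can thus substitute elements of $R$ for the other variables in $G$ so that the resulting polynomial in $Y_j$ has a reduction of degree $1$. By Hensel's Lemma it has a root in $R$, and this gives a zero of $F$.

In the remaining case, each variable which occurs in $\bar G$ occurs squared. Let $j$ be the largest index of such a variable, with $j=0$ if $\bar G$ is constant. The substitution $Y_i\mapsto T^i$ sends $Y_j^2$ to $T^{2j}$ and all other monomials of $\bar G$ to lower powers of $T$, so $\deg(\bar f\bar g)=2j$. Hence $\deg\bar g=2j-d$, which is odd and at most $d-2$. By Hensel's Lemma, $g$ has a monic factor $h$ of this degree. Since $h$ divides $F(x(T))$, the induction hypothesis applies to $h$.
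\end{proof}

\begin{cor}\label{C:local}
Let $L/K$ be an extension of number fields of odd degree and $(\Lambda,Q)$ an $\OO_K$-lattice. Every $a\in Q(\OO_L)\cap\OO_K$ is locally represented by $\Lambda$.
\end{cor}

\begin{proof}
Let $\pp$ be a prime of $K$. The local degrees above $\pp$ add up to $[L:K]$, so one of them, say $[L_\PP:K_\pp]$, is odd. If $\pp$ is archimedean, then $L_\PP=K_\pp$ and we are done. If $\pp$ is discrete, then $\OO_\PP\cong\OO_\pp[T]/(f)$ for a monic $f$ of degree $[L_\PP:K_\pp]$ \cite[III, Proposition 12]{Ser}. Apply Theorem \ref{T:local} to $Q-a$, written in a basis of $\Lambda_\pp$.
\end{proof}

\section{Finiteness results}\label{S:finite}

In this section $K$ is totally real. To represent an element $a$, we look for a vector $w$ such that $a-Q(w)$ is totally positive and sufficiently divisible, and then represent this difference in the orthogonal complement of $w$. The next lemma takes care of the second step.

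\begin{lem}\label{L:multiples}
Let $M$ be a positive definite $\OO_K$-lattice of rank at least $4$, let $s$ be an even positive integer, and let $\fq\nmid 2$ be a prime dividing $s$. Assume that $M_\pp$ contains a unimodular lattice of rank $3$ for $\pp=\fq$ and for all $\pp\nmid s$. Then $s^r\OO_K^+\subseteq Q(M)$ for all large $r$.
\end{lem}

\begin{proof}
By (F1), $Q(M_\pp)=\OO_\pp$ for $\pp\nmid s$. For $\pp\mid s$, the set $Q(M_\pp)$ meets each of the finitely many square classes and is closed under multiplication by squares from $\OO_\pp$, so it contains a power of $\pp$. Hence there is $e$ such that all of $s^e\OO_K^+$ is locally represented by $M$.

Consider the lattices on $KM$ which are maximal at $\fq$ and agree with $M$ at all other primes. They lie in one genus by (F2). By (F3), each is therefore isometric to one of finitely many of them, say $N_1,\dots,N_h$. Since $\fq\mid s$, there is $l$ with $s^lN_i\subseteq M$ for all $i$.

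Let $b\in s^e\OO_K^+$. As $M_\fq$ is isotropic, (F4) gives $x\in KM$ with $Q(x)=b$ and $x\in M_\pp$ for $\pp\neq\fq$. By (F2), $x$ lies in one of the lattices just considered. Thus some $N_i$ represents $b$, and $M$ represents $s^{2l}b$. So every $r\geq e+2l$ works.
\end{proof}

\begin{prop}[{\cite{HKK}}]\label{P:almost}
Let $(\Lambda,Q)$ be a positive definite $\OO_K$-lattice of rank at least $5$. Up to squares of units, only finitely many elements are locally represented by $\Lambda$ without lying in $Q(\Lambda)$.
\end{prop}

\begin{proof}
Fix a prime $\fq\nmid2$ at which $\Lambda$ is unimodular, and an even integer $s>0$ divisible by $\fq$ and by all primes at which $\Lambda$ is not unimodular. For $0\neq v\in\Lambda$, put $M(v)=\Lambda\cap v^\perp$. If $\pp=\fq$ or $\pp\nmid s$, the image of $M(v)_\pp$ in $\Lambda_\pp/\pp\Lambda_\pp$ is a hyperplane in a nondegenerate space of dimension at least $5$. Its radical has dimension at most $1$, so it contains a nondegenerate subspace of dimension $3$. Lifting a basis of this subspace shows that Lemma \ref{L:multiples} applies to $M(v)$.

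For each $\pp\mid s$ and each square class of $K_\pp^\times$, choose a vector of $\Lambda_\pp$ whose value lies in that class and has the least possible valuation. Every element of $Q(\Lambda_\pp)$ is one of these finitely many values times the square of an element of $\OO_\pp$. This remains true after a small perturbation of the vectors, by (F1). Now $\Lambda$ is dense in $\prod_{\pp\mid s}\Lambda_\pp$, so we may approximate every tuple of chosen vectors by a vector of $\Lambda$. We obtain a finite set $V\subseteq\Lambda\setminus\{0\}$ such that, for every locally represented $a$, there are $v\in V$ and $t_\pp\in\OO_\pp$ with
\[
a=t_\pp^2\,Q(v)\qquad\text{for all }\pp\mid s.
\]

Choose $r$ with $s^r\OO_K^+\subseteq Q(M(v))$ for all $v\in V$, and a system $\mathcal T$ of representatives of $\OO_K/s^r\OO_K$. Let $C$ exceed all conjugates of the finitely many numbers $Q(tv)$ with $t\in\mathcal T$, $v\in V$. Suppose that $a\succ C$ is locally represented. Take $v$ and $t_\pp$ as above, and $t\in\mathcal T$ with $t\equiv t_\pp \bmod s^r\OO_\pp$ for all $\pp\mid s$. Then $a-Q(tv)\in s^r\OO_K^+$, so $a-Q(tv)=Q(x)$ with $x\in M(v)$. Hence $a=Q(tv+x)\in Q(\Lambda)$.

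Finally, local and global representability are unaffected by squares of units. By Dirichlet's Unit Theorem, every $a\in\OO_K^+$ of sufficiently large norm satisfies $a\varepsilon^2\succ C$ for some unit $\varepsilon$. The exceptions thus have bounded norm, and so they form finitely many classes modulo $\OO_K^{\times2}$.
\end{proof}

\begin{thm}\label{T:finite}
Let $(\Lambda,Q)$ be a positive definite $\OO_K$-lattice of rank $n\geq5$. Let $E$ be the set of all $a\in\OO_K\setminus Q(\OO_K)$ which lie in $Q(\OO_L)$ for some extension $L/K$ of odd degree. Then:
\begin{enumerate}[(1)]
\item $E$ is a finite union of classes $a\OO_K^{\times2}$.
\item For each $d\geq1$, only finitely many totally real extensions $L/K$ of degree $2d+1$ are minimal for an element of $E$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Corollary \ref{C:local} and Proposition \ref{P:almost}.

For (2) we bound conjugates, as in \cite{DKKY}. By (1), it suffices to treat a single $a\in E$. Take an orthogonal basis $e_1,\dots,e_n$ of $K\Lambda$, scaled so that $\Lambda\subseteq\bigoplus_i\OO_Ke_i$. Let $L$ be totally real, of degree $2d+1$ over $K$, and minimal for $a$. Write $a=Q(x)$ with $x=\sum_ix_ie_i\in\Lambda\otimes\OO_L$. Then $a=\sum_iQ(e_i)x_i^2$, so
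\[
\sigma(x_i)^2\leq\sigma\bigl(a/Q(e_i)\bigr)\qquad\text{for every embedding }\sigma\colon L\to\mathbb R.
\]
The algebraic integers $x_i$ therefore have bounded degree and bounded conjugates. Their minimal polynomials have bounded coefficients, which leaves finitely many possibilities for $L'=K(x_1,\dots,x_n)$. Since $\Lambda$ is a direct summand of a free module, we have $(\Lambda\otimes\OO_L)\cap(\Lambda\otimes L')=\Lambda\otimes\OO_{L'}$. So $a\in Q(\OO_{L'})$, and $L=L'$ by minimality.
\end{proof}

\begin{rem}
If ISTR fails for $Q$ in $L/K$ but in no proper subextension, then $L$ is minimal for an element of $E$. So Theorem \ref{T:finite} contains \cite[Corollary 3.3]{DKKY}. Further, if $L$ is not totally real, then Corollary \ref{C:local} and (F4), applied over $L$ with a complex prime $\fq$, give $E\subseteq Q(\OO_L)$. Together with (1), this recovers all of \cite[Proposition 3.2]{DKKY}.
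\end{rem}

\section{Failures of ISTR}\label{S:failures}

From now on $K=\qq(\omega)$, where $\omega^3+\omega^2=2\omega+1$. This is the cyclic cubic field of discriminant $49$, and $\OO_K=\zz[\omega]$. The conjugates of $\omega$ are approximately $1.247$, $-0.445$ and $-1.802$. The units $-1$, $\omega$, $\omega+1$ thus generate all eight signatures. As $\OO_K^\times/\OO_K^{\times2}$ has order $8$, every totally positive unit is a square. The only prime above $7$ is generated by the element $2-\omega$ of norm $7$. Hence $\delta=(2-\omega)^{-2}$ generates the inverse different; it is totally positive and has norm $1/49$.

The following lemma implies the known fact that $\langle1,1,1\rangle$ has class number one over $\OO_K$ (cf.\ \cite{Kra}). Passing to a twisted trace form, as we do in its proof, is a standard device; see for instance \cite{Sch,KY}.

\begin{lem}\label{L:unimodular}
Every positive definite unimodular $\OO_K$-lattice $\Lambda$ of rank $1$, $2$ or $3$ is isometric to $\langle1,\dots,1\rangle$.
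\end{lem}

\begin{proof}
With the bilinear form $\Tr_{K/\qq}(\delta B(x,y))$, the group $\Lambda$ is a positive definite unimodular $\zz$-lattice of rank $3$, $6$ or $9$. By (F5), $\Tr_{K/\qq}(\delta Q(x))=1$ for some $x\in\Lambda$. The inequality of arithmetic and geometric means gives $\Nm_{K/\qq}(Q(x))\leq49/27<2$. So $Q(x)$ is a totally positive unit, hence a square. Therefore $\Lambda\cong\langle1\rangle\perp\Lambda'$ with $\Lambda'$ unimodular, and we conclude by induction on the rank.
\end{proof}

\begin{thm}\label{T:family}
Let $k\geq4$ be an integer, $m=8k+5$ and $n=32k-4$. Then $\langle1,1,1,m\rangle$ represents $n$ over $\OO_K$, but not over $\zz$. In particular, ISTR fails for infinitely many quaternary forms over $\zz$, no two of which are isometric over $\qq$.
\end{thm}

\begin{proof}
As $n=4m-24<4m$, a representation over $\zz$ would make $n=4(8k-1)$ or $n-m=8(3k-1)-1$ a sum of three squares. No number of the form $4^i(8j-1)$ is such a sum.

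It remains to write $\alpha=n-m\omega^2$ as a sum of three squares in $\OO_K$. By (F3) and Lemma \ref{L:unimodular}, it is enough to do this locally. Since $4-\omega^2\succ2/3$ and $m\geq37$, the element $\alpha=m(4-\omega^2)-24$ is totally positive. The primes $\pp\nmid2$ are covered by (F1). For $\pp\mid2$, put $u=\omega+2\omega^3$, which is a unit of $\OO_\pp$. From $\omega^2+\omega^3\equiv1\bmod2$ we get
\[
3u^2\equiv3\omega^2+4(\omega^2+\omega^3)^2\equiv3\omega^2+4\equiv\alpha\pmod8.
\]
By (F1), $\alpha=3y^2=y^2+y^2+y^2$ for some $y\in\OO_\pp$.

For the last assertion, let $m$ run through the primes $\equiv5\bmod8$ and compare determinants.
\end{proof}

The infinite families in \cite{DKKY} have rank at least $4$. One of the isolated examples there already yields an infinite family of rank $3$, with no theory at all.

\begin{eg}\label{E:ternary}
Let $t\geq78$ be an integer with $t\equiv2\bmod4$. The identity
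\[
(4\omega^2-\omega-16)^2+71\omega^2=232,
\]
taken from \cite{DKKY}, shows that $\langle1,71,t\rangle$ represents $232+t$ over $\OO_K$. Suppose that $x^2+71y^2+tz^2=232+t$ with $x,y,z\in\zz$. Then $|z|\leq1$, because $232+t<4t$. If $z=0$, then $x^2-y^2\equiv2\bmod4$, which is impossible. If $z=\pm1$, then $x^2\in\{232,161\}$, which is impossible as well. So ISTR fails for all these forms. Taking $t=2p$ with $p\geq41$ prime makes them pairwise non-isometric over $\qq$.
\end{eg}

Theorem \ref{T:local} handles a single quadratic equation, whereas the results of Xu and He also cover certain systems. This suggests the following.

\begin{ques*}
Can an induction like that of Theorem \ref{T:local} prove the local Springer theorem for representations of lattices by lattices?
\end{ques*}

\end{document}
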